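# Surjective isometries of arbitrary symmetric quasi-Banach spaces of measurable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of all surjective linear isometries between symmetric Banach or quasi-Banach spaces over arbitrary semifinite von Neumann algebras. Such an isometry permutes certain canonical Hilbertian central summands, and on their complement it has the form $x\mapsto ubJ(x)$, with $u$ unitary, $b$ central and $J$ a Jordan $*$-isomorphism. If the algebra is atomless, or atomic with atoms of equal trace, Hilbertian summands occur only for $L_2$. We assume no positivity, order continuity, Fatou property, $\sigma$-finiteness or local convexity. The proof uses no duality.

## 1. Introduction

Let $\mathcal M,\mathcal N$ be von Neumann algebras with faithful normal semifinite traces $\tau,\nu$. Write $S(\tau)$ for the $\tau$-measurable operators and $\mu(x)$ for the singular value function [FK]. A *symmetric space* over $(\mathcal M,\tau)$ is a complex subspace $E\subset S(\tau)$ with a complete quasi-norm such that:

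- **(S1)** if $x\in E$, $y\in S(\tau)$ and $\mu(y)\le\mu(x)$, then $y\in E$ and $\|y\|\le\|x\|$;
- **(S2)** $E$ contains all projections of finite trace;
- **(S3)** the ball $\{x:\|x\|\le1\}$ is closed in $E$.

Condition (S2) is the usual convention that the carrier projection is $1$. Condition (S3) is automatic for norms and $r$-norms, and it holds for the natural Lorentz and Marcinkiewicz quasi-norms. In particular, every Banach symmetric space in the sense of [dJC] is included.

Throughout, $E$ and $F$ are symmetric spaces over $(\mathcal M,\tau)$ and $(\mathcal N,\nu)$, and isometries are complex linear. A map $V:E\to F$ is *elementary* if
$$V(x)=u\,b\,J(x)\qquad\text{for all }x\in E.$$
Here $u\in\mathcal N$ is unitary, $b$ is a positive nonsingular self-adjoint operator affiliated with the centre of $\mathcal N$, and $J:\mathcal M\to\mathcal N$ is a surjective Jordan $*$-isomorphism. The formula is read in the algebra $LS(\mathcal N)$ of locally measurable operators [Y1]. The map $J$ extends to $LS(\mathcal M)$ because it is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism [Ka].

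### Previous results

De Jager and Conradie [dJC, Theorems 4.9 and 5.3] obtained the elementary form on $E\cap\mathcal M$ for a surjective isometry $V$ of Banach symmetric spaces under two hypotheses. First, $V$ must be *finiteness preserving*: $V(e)$ has support of finite trace for each projection $e$ of finite trace. Second, one of the following must hold:

- $V$ is positive;
- $E$ is strongly symmetric with order continuous norm, and $V$ is *projection disjointness preserving*: $V(e)^*V(f)=V(e)V(f)^*=0$ for orthogonal projections $e,f$ of finite trace.

Further results on positive isometries, including non-surjective ones, are in [HSZ, FHKX].

For general surjective isometries of Banach symmetric spaces, the best results known to us extend work of Lumer [Lu], Zaidenberg [Za], Sourour [So] and Yeadon [Y2]. They assume that the algebras are atomless, or atomic with atoms of equal trace, and that the norms are not proportional to $\|\cdot\|_2$.

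- Huang and Sukochev [HS] treat order continuous norms. Guo and Huang [GH] prove a real analogue.
- Fang, Guo, Huang and Sukochev [FGHS, Theorem 1.3.1] treat strongly symmetric spaces with the Fatou property over $\sigma$-finite algebras.

For quasi-norms, general surjective isometries have been described only for particular families. These include $L_p$ with $p<1$ (see [Sh]), and weak $L_p$-spaces and certain Marcinkiewicz spaces (Fang, Gao, Huang and Sukochev [FGaHS]; Wang and Luo [WL]).

### New results

Call a nonzero central projection $z\in\mathcal M$ *Hilbertian* if the quasi-norm on $Ez$ comes from an inner product and
$$\|x+h\|=\|x'+h\|\qquad\text{whenever } x,x'\in Ez,\ \|x\|=\|x'\|,\ h\in E(1-z).$$
A *Hilbert component* of $E$ is a maximal Hilbertian projection $z$ with $\dim Ez\ge2$. This adapts a notion of Kalton and Wood [KW]. Distinct components $z_\alpha$ are orthogonal (Lemma 4.3). Put $z_E=1-\sum_\alpha z_\alpha$.

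**Theorem A.** *Let $E,F$ be symmetric spaces over arbitrary semifinite algebras, with Hilbert components $(z_\alpha)$ and $(z'_\beta)$. Let $V:E\to F$ be a surjective isometry. There is a bijection $\sigma$ of the index sets such that*
$$V(z_\alpha x)=z'_{\sigma(\alpha)}V(x),\qquad V(z_Ex)=z_FV(x)\qquad(x\in E).$$
*The restrictions $Ez_\alpha\to Fz'_{\sigma(\alpha)}$ are Hilbert space unitaries, and the restriction $Ez_E\to Fz_F$ is elementary.*

*All surjective isometries from $E$ onto symmetric spaces are elementary if and only if $E$ has no Hilbert component.*

**Theorem B.** *Let $\mathcal M$ be atomless, or atomic with all minimal projections of equal trace. Suppose that $E$ is not $L_2(\mathcal M,\tau)$ with a multiple of its usual norm. Then every surjective isometry of $E$ onto any symmetric space, over any semifinite algebra, is elementary.*

**Theorem C.** *Let $E,F$ be symmetric spaces over arbitrary semifinite algebras. A surjective isometry $V:E\to F$ that is positive or projection disjointness preserving is elementary. If $V$ is positive, then $u=1$.*

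Theorem B removes order continuity from [HS], and removes the Fatou property, strong symmetry and $\sigma$-finiteness from [FGHS, Theorem 1.3.1]. It also extends both to quasi-Banach spaces. Theorem A further removes all restrictions on the semifinite algebras. Theorem C removes finiteness preservation and all extra conditions on the spaces from [dJC].

These theorems give the form of an isometry. Which pairs $(b,J)$ occur depends on the spaces, and we do not study that question; see [FGHS, FGaHS, WL].

We follow Lumer's strategy of first finding the hermitian operators (Theorem 5.1). Earlier proofs do this with norming functionals, which need not exist here. Instead, we show that the off-diagonal part of a hermitian operator has an odd functional calculus. If that part is nonzero, the calculus produces approximate plane rotations, and these force a Hilbertian summand.

### Conventions

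Elements $x,y\in S(\tau)$ are *orthogonal* if $x^*y=xy^*=0$. Distribution functions add over orthogonal sums. Hence (S1) and (S3) give:

- **(O)** The quasi-norm of a finite orthogonal sum depends only on the singular value functions of the summands, and is monotone in them.
- **(L)** If $x_j\to x$ in $E$, then $\|x\|\le\liminf\|x_j\|$. If also $\|x_j\|\le\|x\|$, then $\|x_j\|\to\|x\|$.

By the Aoki–Rolewicz theorem [KPR], for some $r\in(0,1]$ the expression $\inf\{(\sum\|x_k\|^r)^{1/r}:x=\sum x_k\}$ is an equivalent $r$-norm on $E$. We use it only to define the operator norm on $B(E)$. Thus $B(E)$ is complete,
$$\|S+T\|^r\le\|S\|^r+\|T\|^r,\qquad\|ST\|\le\|S\|\|T\|,$$
and contractions for the original quasi-norm have operator norm at most $1$.

For $a\in\mathcal M$ put $L_ax=ax$ and $R_ax=xa$. Both operators have norm at most $\|a\|$. Let $\mathcal F(\tau)\subset E$ be the ideal of elements of $\mathcal M$ with support of finite trace. For a central projection $z$, the space $Ez$ is a symmetric space over $\mathcal Mz$.

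## 2. Multiplication operators

Put $\mathfrak D(E)=\{L_a+R_c:a,c\in\mathcal M\}$.

**Lemma 2.1.**

(a) *If a linear map $T$ on $E$ commutes with all $R_c$ and satisfies $\|Tx\|\le C\|x\|$, then $T=L_a$ for a unique $a\in\mathcal M$, and $\|a\|\le C$. The same holds with left and right interchanged.*

(b) *An operator $T\in B(E)$ lies in $\mathfrak D(E)$ if and only if $[[T,L_a],R_c]=0$ for all $a,c\in\mathcal M$. In particular, $\mathfrak D(E)$ is a closed Lie subalgebra of $B(E)$.*

*Proof.* (a) For a projection $e$ of finite trace put $a_e=Te$. Then $a_ef=a_f$ for $f\le e$. The spectral projection $f$ of $|a_e|$ for $(C+\varepsilon,\infty)$ satisfies $f\le e$ and
$$(C+\varepsilon)\|f\|\le\|a_ef\|=\|Tf\|\le C\|f\|.$$
So $f=0$. Hence $a_e\in\mathcal M$, with operator norm at most $C$.

A weak\* cluster point $a$ of the net $(a_e)$ satisfies $ae=a_e$ for all $e$. Thus $T=L_a$ on $\mathcal F(\tau)$. For any $x\in E$, the projections $q$ with $xq\in\mathcal F(\tau)$ have supremum $1$, and $(Tx-ax)q=0$ for each of them. Hence $Tx=ax$. Uniqueness follows from (S2), and the other case is symmetric.

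(b) Necessity is clear. Conversely, (a) gives $[T,L_a]=L_{\delta(a)}$ for a map $\delta:\mathcal M\to\mathcal M$, and $\delta$ is a derivation. Every derivation of a von Neumann algebra is inner by the Kadison–Sakai theorem [Sa], so $\delta=[d,\cdot\,]$ with $d\in\mathcal M$. Then $T-L_d$ commutes with all $L_a$, and is a right multiplication by (a). ∎

The next step follows the scheme of [So, HS].

**Proposition 2.2.** *Let $V:E\to F$ be a surjective isometry such that $VL_aV^{-1}$ and $VR_aV^{-1}$ lie in $\mathfrak D(F)$ for all $a\in\mathcal M$. Then $V$ is elementary.*

*Proof.* For a central projection $\omega\in\mathcal N$ put $\mathcal A_\omega=\{L_{c\omega}+R_{c(1-\omega)}:c\in\mathcal N\}$. By Lemma 2.1(a), its commutant in $B(F)$ is $\mathcal A_{1-\omega}$.

*Step 1: every associative algebra $\Pi\subset\mathfrak D(F)$ lies in some $\mathcal A_\omega$.* Fix a representation $T=L_a+R_c$ for each $T\in\Pi$. Let $\lambda(T)$ be the supremum of the central supports of the elements $[a,s]$, $s\in\mathcal N$. Define $\lambda'(T)$ in the same way from $c$.

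If also $T'=L_{a'}+R_{c'}\in\Pi$, then $[[TT',L_s],R_t]=0$. This says that
$$[a,s]\,y\,[c',t]+[a',s]\,y\,[c,t]=0\qquad(s,t\in\mathcal N)$$
for $y\in\mathcal F(\nu)$, and hence for all $y\in\mathcal N$. Taking $T'=T$ gives $\lambda(T)\lambda'(T)=0$. Multiplying the identity by $\lambda(T)$ therefore removes its second term, so $\lambda(T)\lambda'(T')=0$ for all $T,T'$.

Let $\omega=\sup_T\lambda(T)$. Then $a(1-\omega)$ and $c\omega$ are central, and $T=L_{(a+c)\omega}+R_{(a+c)(1-\omega)}\in\mathcal A_\omega$.

*Step 2: the Jordan isomorphisms.* The algebras $\Pi=\{VL_aV^{-1}\}$ and $\Pi'=\{VR_aV^{-1}\}$ are each other's commutants. By Step 1, $\Pi\subset\mathcal A_\omega$ and $\Pi'\subset\mathcal A_{\omega'}$ for some $\omega,\omega'$. Thus $\mathcal A_{1-\omega'}\subset\Pi\subset\mathcal A_\omega$.

Consider the four central summands of $\mathcal N$ determined by $\omega$ and $\omega'$. On two of them, $\mathcal A_{1-\omega'}$ and $\mathcal A_\omega$ agree by definition. On each of the others, the inclusion says that all left multiplications are right multiplications, or conversely. That summand is then abelian, and the two algebras agree there too. Hence $\Pi=\mathcal A_\omega$ and $\Pi'=\mathcal A_{1-\omega}$.

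We obtain unital linear bijections $J,K:\mathcal M\to\mathcal N$ with
$$VL_aV^{-1}=L_{J(a)\omega}+R_{J(a)(1-\omega)},\qquad VR_aV^{-1}=R_{K(a)\omega}+L_{K(a)(1-\omega)}.$$
They are contractive by Lemma 2.1(a), so they preserve adjoints. Their $\omega$-parts are multiplicative and their $(1-\omega)$-parts are antimultiplicative.

The central projection $z=J^{-1}(\omega)$ satisfies $VL_zV^{-1}=L_\omega$, and so $K(z)=\omega$. We can therefore treat $Ez$ and $E(1-z)$ separately. After replacing $\mathcal M(1-z)$ by its opposite algebra and interchanging $J$ and $K$ there, we are reduced to the case
$$V(axc)=J(a)V(x)K(c),\qquad J,K\text{ surjective $*$-isomorphisms}.$$

*Step 3: the weight and the unitary.* For a projection $e$ of finite trace, let $d_e=V(e)=J(e)d_eK(e)$ have polar decomposition $u_eb_e$. For $x\in e\mathcal Me$ we have
$$J(x)d_e=V(x)=d_eK(x).$$
Since $V$ is injective, $u_e^*u_e=K(e)$ and $u_eu_e^*=J(e)$. Taking adjoints gives $d_e^*J(x)=K(x)d_e^*$, so $d_e^*d_e$ commutes with $K(e)\mathcal NK(e)$. Hence $b_e$ is affiliated with the centre of that algebra.

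For $f\le e$, the equality $d_f=d_eK(f)$ and uniqueness of the polar decomposition give $u_f=u_eK(f)$ and $b_f=b_eK(f)$. Consequently $u_e$ converges strongly to a unitary $u$ with $uK(e)=u_e$.

Let $c_e$ be the central support of $K(e)$. Multiplication by $K(e)$ is an isomorphism from the centre of $\mathcal Nc_e$ onto that of $K(e)\mathcal NK(e)$. So $b_e=\beta_eK(e)$ for a unique positive $\beta_e$ affiliated with the centre of $\mathcal Nc_e$, and $\beta_e$ has support $c_e$. Uniqueness gives $\beta_f=\beta_ec_f$ for $f\le e$. Since $c_e\uparrow1$, there is a positive nonsingular central $b$ with $bc_e=\beta_e$ for all $e$.

Now $V(x)=ubK(x)$ on $\mathcal F(\tau)$. For $x\in E$ it follows that $(V(x)-ubK(x))K(q)=0$ whenever $q$ is a projection with $xq\in\mathcal F(\tau)$. These projections have supremum $1$, so the formula holds on $E$. ∎

## 3. Hermitian operators and rotations

Call $T\in B(E)$ *hermitian* if $e^{itT}$ is an isometry for every real $t$. Let $\mathcal H$ be the set of hermitian operators. It contains $L_a$ and $R_a$ for self-adjoint $a$. Conjugation by a surjective isometry carries hermitian operators to hermitian operators.

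**Lemma 3.1.**

(a) *$\mathcal H$ is a closed real subspace of $B(E)$, and $i[S,T]\in\mathcal H$ for $S,T\in\mathcal H$. In particular, double commutators of hermitian operators are hermitian.*

(b) *A nilpotent hermitian operator is zero, and $\mathcal H\cap i\mathcal H=\{0\}$.*

(c) *There is $\gamma>0$ such that $\|T^3\|\ge\gamma^2\|T\|^3$ for all $T\in\mathcal H$.*

*Proof.* (a) Limits can be taken termwise in the series below, by dominated convergence for the $r$-th powers of the norms. By (S3), a norm limit of isometries is contractive for the original quasi-norm. If $T_n\in\mathcal H$ and $T_n\to T$, then both $e^{itT}$ and its inverse are therefore contractive. So $\mathcal H$ is closed.

For $S,T\in\mathcal H$ we have $C_n:=n(e^{itS/n}e^{itT/n}-1)\to it(S+T)$. Hence
$$(e^{itS/n}e^{itT/n})^n=\sum_k\binom nk n^{-k}C_n^k\longrightarrow e^{it(S+T)},$$
and $S+T\in\mathcal H$. Finally, $i[S,T]=\lim_{t\to0}t^{-1}(e^{itS}Te^{-itS}-T)$.

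(b) If $T\in\mathcal H$ is nilpotent, then $e^{itT}$ is a bounded polynomial in $t$, so $T=0$.

Suppose that $T,iT\in\mathcal H$ and $\|T\|\le1$. Then $\|e^{\lambda T}\|\le1$ for all complex $\lambda$. Fix an integer $m>1/r$. For $N>m$ and $\theta=e^{2\pi i/N}$,
$$\frac1N\sum_{k=1}^N\theta^{-km}e^{\theta^kNT/4}=\sum_{j\equiv m\ (\mathrm{mod}\ N)}\frac{(N/4)^jT^j}{j!}.$$
The terms with $j>N$ have norm at most $(e/4)^j$. Thus $(N/4)^{mr}\|T^m/m!\|^r\le N^{1-r}+O(1)$. Letting $N\to\infty$ gives $T^m=0$, so $T=0$.

(c) Assume $\|T\|=1$ and put $t=3^{1/r}$. Then $\|\sin tT\|^r\le2$. Also $\sin tT=tT+T^3X$, where $\|X\|\le C$ and $C$ depends only on $r$. Hence $3\le2+C^r\|T^3\|^r$. ∎

A *corner* is an operator $P=L_pR_q$ given by a pair of projections $p,q\in\mathcal M$. It is *under* a central projection $z$ if $p,q\le z$. For a partial isometry $v$ put $P_v=L_{vv^*}R_{v^*v}$. In particular, $P_z=L_z$ for central $z$.

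Corners $P=L_pR_q$ and $Q=L_{p'}R_{q'}$ are *disjoint* if $pp'=qq'=0$. For disjoint corners put
$$\mathcal H(P,Q)=\{S\in\mathcal H:S=PSQ+QSP\}.$$
We say that $P$ and $Q$ are *linked* if they are disjoint and $PTQ\ne0$ for some $T\in\mathcal H$.

**Lemma 3.2.** *Let $P,Q$ be disjoint corners.*

(a) *If $T\in\mathcal H$, then $PTQ+QTP\in\mathcal H(P,Q)$. Being linked is a symmetric relation.*

(b) *Let $S\in\mathcal H(P,Q)$ with $\|S\|\le1$, and let $\psi$ be an odd real polynomial. Then $\psi(S)\in\mathcal H(P,Q)$ and*
$$\|\psi(S)\|\le\gamma^{-1}\max_{[-1,1]}|\psi|.$$

*Proof.* (a) The following operators are hermitian:
$$T_1=-[L_p,[L_{p'},T]]=L_pTL_{p'}+L_{p'}TL_p,\qquad T_2=-[R_q,[R_{q'},T_1]].$$
We have $T_2=S+S'$, where $S=PTQ+QTP$ and
$$S'=L_pR_{q'}TL_{p'}R_q+L_{p'}R_qTL_pR_{q'}.$$
The isometry $U=\exp(\frac{i\pi}2(L_p+R_q))$ commutes with the four corners involved. It acts as $-1$ on $pEq$, as $1$ on $p'Eq'$, and as $i$ on $pEq'$ and $p'Eq$. Hence $UT_2U^{-1}=-S+S'$, and $S\in\mathcal H$.

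If $QTP=0$, then $S^2=0$. So $PTQ=S=0$ by Lemma 3.1(b).

(b) Write $S=A+B$ with $A=PSQ$ and $B=QSP$. Then $A^2=B^2=0$, $[L_p,S]=A-B$, and
$$G:=AB-BA=-\tfrac12[S,[L_p,S]]\in\mathcal H.$$
Since $S^{2k+1}=(AB)^kA+(BA)^kB$, we get
$$[G,[L_p,S^{2k+1}]]=[G,(AB)^kA-(BA)^kB]=2S^{2k+3}.$$
By induction, all odd powers of $S$ lie in $\mathcal H(P,Q)$. Hence so do $H=\psi(S)$ and all its odd powers.

Put $\rho(X)=\lim\|X^n\|^{1/n}$. Iterating Lemma 3.1(c) gives $\|H^{3^k}\|\ge\gamma^{3^k-1}\|H\|^{3^k}$, so
$$\rho(H)\ge\gamma\|H\|.$$
This replaces Sinclair's theorem [Si] that $\rho(H)=\|H\|$ for hermitian operators on Banach spaces.

It remains to bound $\rho(H)$; compare Żelazko [Że]. On the closed commutative unital algebra $\mathcal C$ generated by $S$, the function $\rho$ is homogeneous and submultiplicative. It is also subadditive. Indeed, if $\rho(X)<\alpha$ and $\rho(Y)<\beta$, each term of the binomial expansion of $(X+Y)^n$ has norm at most $C(\alpha+\beta)^n$, with $C$ independent of $n$. Therefore $\|(X+Y)^n\|\le C(n+1)^{1/r}(\alpha+\beta)^n$.

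Since $\rho(X^2)=\rho(X)^2$, the completion of $\mathcal C/\ker\rho$ is a commutative Banach algebra whose norm is its spectral radius. Each of its characters $\chi$ satisfies $|\chi(S)|\le1$ and $|e^{it\chi(S)}|\le1$ for all real $t$. Thus $\chi(S)\in[-1,1]$, and
$$\rho(H)=\sup_\chi|\psi(\chi(S))|\le\max_{[-1,1]}|\psi|.\qquad∎$$

For $S\in\mathcal H(P,Q)$, the isometry $e^{itS}$ leaves $PE+QE$ invariant and fixes $\ker P\cap\ker Q$ pointwise.

**Lemma 3.3 (rotations).** *Let $0\ne S\in\mathcal H(P,Q)$.*

(a) *Let $x\in S(QE)$. There are $S_j\in\mathcal H(P,Q)$ and $y_j\in QE$ such that, for each real $t$, the isometries $U_j(t)=e^{itS_j}$ satisfy*
$$U_j(t)x=(\cos t)x+(\sin t)y_j+o(1),\qquad U_j(t)y_j=(\cos t)y_j-(\sin t)x+o(1)$$
*in $E$ as $j\to\infty$.*

(b) *If $PE=\mathbb Cx$, then after multiplying $S$ by a positive constant we have $S^2x=x$. Consequently $e^{itS}x=(\cos t)x+(\sin t)y$, where $y=iSx\in QE$.*

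*Proof.* (a) We may assume $\|S\|\le1$. Approximating $s/\max(|s|,1/j)$, choose odd real polynomials $\psi_j$ such that $|\psi_j|\le2$ on $[-1,1]$ and $s(\psi_j(s)^2-1)\to0$ uniformly there. Put $S_j=\psi_j(S)$.

Lemma 3.2(b) gives $\sup_j\|S_j\|<\infty$ and $\|(S_j^2-1)S\|\to0$. So $S_j^2x\to x$. It follows that $S_j^{2k}x\to x$ and $S_j^{2k+1}x-S_jx\to0$ for every $k$. With $y_j=iS_jx$, summing the exponential series gives the first formula. Applying $iS_j$ to it gives the second.

(b) We have $S^2x=\lambda x$ for some scalar $\lambda$. If $\lambda=0$, then $S^3=0$, contrary to Lemma 3.1(b). So $\sqrt\lambda\,x+Sx$ is an eigenvector with eigenvalue $\sqrt\lambda\neq0$. Eigenvalues of hermitian operators are real, so $\lambda>0$. ∎

Decompose $\mathcal M$ as the direct sum of an atomless algebra and a family of type I factors. We call the units of the nonzero summands *blocks*. In particular, the whole atomless part is a single block.

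**Lemma 3.4 (shrinking).** *Let $P,Q$ be linked. There are a block $\zeta$ and a nonzero partial isometry $v_0\in PE\cap\mathcal F(\tau)\zeta$ with the following property. For each nonzero projection $f\le v_0^*v_0$, the element $v=v_0f$ lies in $S(QE)$ for some $S\in\mathcal H(P_v,Q)$. In particular, $P_v$ and $Q$ are linked.*

*Proof.* Choose $T\in\mathcal H$ and $\xi\in QE$ with $x=PT\xi\ne0$, and let $x=u|x|$ be the polar decomposition. Choose a block $\zeta$ and a nonzero projection $f_0\le\zeta$ of finite trace, lying under the spectral projection of $|x|$ for some interval $[\varepsilon,1/\varepsilon]$. Put $v_0=uf_0$.

For $v=v_0f$ we have $P_vx=v\,f|x|f$, and $f|x|f$ has a positive inverse $d$ in $f\mathcal Mf$. The operator
$$S=[R_d,[R_f,\,P_vTQ+QTP_v]]=R_dP_vTQ+QTP_vR_d$$
lies in $\mathcal H(P_v,Q)$, and $S\xi=v$. ∎

If $\zeta$ is the atomless block, $\tau(v^*v)$ can be any sufficiently small positive number. Otherwise we can take $f$ minimal. Then $P_vE=\mathbb Cv$, and we call $v$ *minimal*.

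## 4. Links force Hilbertian summands

Call a nonzero central projection $z$ *homogeneous* if $\mathcal Mz$ is atomless, or atomic with all minimal projections of equal trace. Blocks are homogeneous.

We use a standard fact. If $e\mathcal Me$ is atomless, there is a trace-preserving normal $*$-homomorphism $L_\infty(0,\tau(e))\to e\mathcal Me$. It extends to the corresponding measurable operators and preserves $\mu$.

**Proposition 4.1.** *Suppose that two corners $P,Q$ under a homogeneous projection $z$ are linked. Then $z$ is Hilbertian, and $Ez$ is $L_2(\mathcal Mz,\tau)$ with a multiple of its usual norm.*

*Proof.* Put $m=\tau(z)\in(0,\infty]$ and fix $h\in E(1-z)$. Let $v_1,\dots,v_n\in\mathcal Mz$ be orthogonal partial isometries with $\tau(v_k^*v_k)=\delta$. For $a_k\ge0$ put
$$N_\delta(a_1,\dots,a_n)=\Big\|\sum_ka_kv_k+h\Big\|.$$
By (O), this is independent of the choice of the $v_k$ and symmetric in the $a_k$. We claim that, for $n\ge2$,
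$$N_\delta(a_1,a_2,a_3,\dots,a_n)=N_\delta(c,0,a_3,\dots,a_n),\qquad c=(a_1^2+a_2^2)^{1/2},\tag{1}$$
in the following situations:

- in the atomic case, when $\delta$ is the trace of a minimal projection and $n\delta\le m$;
- in the atomless case, when $n\delta\le\ell<m$ and $\delta$ is small enough in terms of $\ell$.

A partial isometry in $\mathcal F(\tau)$ extends to a unitary. So a finite orthogonal family of them can be enlarged by partial isometries with supports of trace $\delta$, as long as the total trace is at most $m$. We write $g=\sum_{k\ge3}a_kv_k+h$.

*Step 1: proof of (1) in the atomic case.* By Lemma 3.4, applied twice, we may assume that $P=P_{v_1}$ and $Q=P_w$ with $v_1,w$ minimal. Lemma 3.3(b) gives $S\in\mathcal H(P,Q)$ and $v_2\in\mathbb Cw$ with $e^{itS}v_1=(\cos t)v_1+(\sin t)v_2$. Since $\|v_2\|=\|v_1\|=\|w\|$, the element $v_2$ is a partial isometry. Enlarge the family to $v_1,\dots,v_n$. Then $e^{itS}$ fixes $g$, and (1) follows.

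*Step 2: proof of (1) in the atomless case.* Fix $\ell<m$. By Lemma 3.4, replace $Q$ by $P_w$ with $\tau(w^*w)<m-\ell$. Applying that lemma to $P$, for every sufficiently small $\delta$ we obtain $v_1$ with $\tau(v_1^*v_1)=\delta$ and $v_1\in S(QE)$ for some $S\in\mathcal H(P_{v_1},Q)$. Choose $v_2,\dots,v_n$ orthogonal to each other and to $v_1$ and $w$.

Take $U_j$ and $y_j$ from Lemma 3.3(a), with $x=v_1$. The isometries $U_j(t)$ fix $g$ and every element of $P_{v_2}E$. Choose $t$ with $a_1=c\sin t$ and $a_2=c\cos t$. Then
$$U_j(t)(cv_1)=x_j+\eta_j,\qquad x_j\in P_{v_1}E,\quad\eta_j\in QE,$$
where $\varepsilon_j:=x_j-a_2v_1\to0$ and $\eta_j-a_1y_j\to0$.

We now move $x_j$ into $P_{v_2}E$. The inequality $\mu(s+s';x+y)\le\mu(s;x)+\mu(s';y)$ gives
$$-\mu(\delta-s;\varepsilon_j)\le\mu(s;x_j)-a_2\le\mu(s;\varepsilon_j)\qquad\text{for a.e. }s\in(0,\delta).$$
Let $\iota_2$ be a trace-preserving embedding of $L_\infty(0,\delta)$ into $v_2^*v_2\mathcal Mv_2^*v_2$, and put $x_j'=v_2\,\iota_2(\mu(x_j))$. Then $x_j'\in P_{v_2}E$ and $\mu(x_j')=\mu(x_j)$. By the displayed inequalities, $x_j'-a_2v_2$ is a difference of two elements whose singular value functions are at most $\mu(\varepsilon_j)$. Hence $x_j'\to a_2v_2$.

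By (O),
$$\|cv_1+g\|=\|x_j+\eta_j+g\|=\|x_j'+\eta_j+g\|=\|x_j'+U_j(-\tfrac\pi2)\eta_j+g\|.$$
The last vector converges to $a_2v_2+a_1v_1+g$. So (L) gives "$\le$" in (1).

Conversely, write $U_j(\frac\pi2)(a_1v_1)=\xi_j+\eta_j'$ with $\xi_j\in P_{v_1}E$ and $\eta_j'\in QE$. Then $\eta_j'-a_1y_j\to0$. By (O),
$$\|a_1v_1+a_2v_2+g\|=\|\xi_j+\eta_j'+a_2v_2+g\|\ge\|\eta_j'+a_2v_1+g\|=\|U_j(-t)(\eta_j'+a_2v_1)+g\|.$$
Since $\eta_j'+a_2v_1=U_j(t)(cv_1)+o(1)$, the last vector converges to $cv_1+g$. So (L) gives "$\ge$" in (1).

*Step 3: passage to all of $Ez$.* In the atomless case, let $\iota$ be a trace-preserving embedding of $L_\infty(0,m)$ into $\mathcal Mz$. Let $\mathcal D$ be the space of dyadic step functions vanishing outside $[0,\ell]$ for some $\ell<m$.

In the atomic case, use orthogonal minimal projections to define $\iota$ on the bounded functions that are constant on the intervals $[k\delta,(k+1)\delta)\subset[0,m)$. Let $\mathcal D$ consist of those with bounded support.

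Any two elements of $\mathcal D$ can be written with a common step length to which (1) applies. Repeated use of (1) shows that $\|\iota\varphi+h\|$, for $\varphi\in\mathcal D$, depends only on $\|\varphi\|_2$ and $h$. Fix $\xi\in\iota\mathcal D$ with $\|\xi\|_2=1$, and put $\kappa=\|\xi\|$. Then
$$\|\iota\varphi+h\|=\big\|\,\|\varphi\|_2\,\xi+h\big\|,\qquad\|\iota\varphi\|=\kappa\|\varphi\|_2\qquad(\varphi\in\mathcal D).\tag{2}$$

For $x\in S(\tau)z$ choose $\varphi_j\in\mathcal D$ with $0\le\varphi_j\uparrow\mu(x)$ almost everywhere. If $x\in Ez$, then (2) and (S1) give $\kappa\|x\|_2\le\|x\|$. So $Ez$ embeds continuously in $L_2$.

If $x\in L_2(\mathcal Mz,\tau)$, then $(\iota\varphi_j)$ is Cauchy in $Ez$ by (2). Its limit must be its $L_2$-limit $\iota\mu(x)$, so $x\in E$. By (O), (L) and (2),
$$\|x+h\|=\lim_j\|\iota\varphi_j+h\|=\lim_j\big\|\,\|\varphi_j\|_2\,\xi+h\big\|=\big\|\,\|x\|_2\,\xi+h\big\|.$$
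This holds for every $h\in E(1-z)$, and proves the proposition. ∎

**Proposition 4.2.** *If a corner under a block $\zeta$ is linked to a corner under a block $\zeta'$, then $\zeta\vee\zeta'$ is Hilbertian.*

*Proof.* By Proposition 4.1 we may assume that $\zeta\ne\zeta'$. At most one block is atomless, so we may also assume that $\mathcal M\zeta'$ is a type I factor. Lemmas 3.4 and 3.3(b) give a minimal $w\in\mathcal M\zeta'$ and $S\in\mathcal H(P_w,P_\zeta)$ with $S^2w=w$.

We first show that $\zeta'$ is Hilbertian. This is clear if $\dim\mathcal M\zeta'=1$. Otherwise choose a minimal $w'\in\mathcal M\zeta'$ orthogonal to $w$. There are unitaries $u_1,u_2$, equal to the identity outside $\zeta'$, such that $W=L_{u_1}R_{u_2}$ maps $w$ to $w'$. The hermitian operator $S'=WSW^{-1}$ satisfies $S'w'=Sw$, while $Sw'=0$. Thus $[S,S']w'=w$. So $P_w$ and $P_{w'}$ are linked, and Proposition 4.1 applies.

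Next we show that $\zeta$ is Hilbertian. If $\mathcal M\zeta$ is a type I factor, this follows by symmetry. If it is atomless, Lemma 3.4 gives orthogonal partial isometries $v_1,v_2\in\mathcal M\zeta$ with each $P_{v_k}$ linked to $P_w$. Choose $S_k\in\mathcal H(P_w,P_{v_k})$ with $S_k^2w=w$. Then $\eta=S_2w\in P_{v_2}E$ satisfies $S_1\eta=0$, and
$$[S_1,S_2]\eta=S_1w\in P_{v_1}E\setminus\{0\}.$$
So $P_{v_1}$ and $P_{v_2}$ are linked, and Proposition 4.1 applies again.

Finally, put $\hat w=w/\|w\|$ and $y=iS\hat w$, a unit vector in $E\zeta$. Let $x\in E\zeta$, $x'\in E\zeta'$ and $h\in E(1-\zeta-\zeta')$. The two facts just proved and the rotation $e^{itS}$ give
$$\|x+x'+h\|=\big\|\,\|x\|y+\|x'\|\hat w+h\big\|=\big\|(\|x\|^2+\|x'\|^2)^{1/2}\hat w+h\big\|.$$
Hence $\zeta+\zeta'$ is Hilbertian. ∎

**Lemma 4.3.**

(a) *If $z,z'$ are Hilbertian and $zz'\ne0$, then $z\vee z'$ is Hilbertian. Every Hilbertian projection lies under a maximal one, and distinct maximal ones are orthogonal.*

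(b) *If $z$ is Hilbertian and $e,f\le z$ are nonzero orthogonal projections of finite trace, then $P_e$ and $P_f$ are linked.*

(c) *Each Hilbert component $z_\alpha$ is a sum of blocks. Moreover $Ez_\alpha=L_2(\mathcal Mz_\alpha,\tau_\alpha)$ isometrically, for a trace $\tau_\alpha$ that is a positive multiple of $\tau$ on each block.*

*Proof.* If $z$ is Hilbertian, each corner restricts to a contractive idempotent on the Hilbert space $Ez$, hence to an orthogonal projection.

(a) Fix a unit vector $\xi\in Ezz'$. For $x_1\in Ez$, $x_2\in Ez'(1-z)$ and $h\in E(1-z\vee z')$,
$$\|x_1+x_2+h\|=\big\|\,\|x_1\|\xi+x_2+h\big\|=\big\|(\|x_1\|^2+\|x_2\|^2)^{1/2}\xi+h\big\|.$$
So $z\vee z'$ is Hilbertian. In particular, distinct maximal Hilbertian projections are orthogonal.

It also follows that the Hilbertian projections above a given one form an increasing net $(z_i)$. Let $\bar z$ be its supremum, and fix a unit vector $\xi$ lying in every $Ez_i$. For $x\in E\bar z$, the net $(xz_i)$ is bounded and has orthogonal increments, so it is Cauchy. Its limit lies in $E\bar z$ and agrees with $x$ on every $z_i$, so it equals $x$.

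By (L), $\|xz_i\|\to\|x\|$. By polarization, $E\bar z$ is therefore a Hilbert space. For $h\in E(1-\bar z)$, (L) also gives
$$\|x+h\|=\lim_i\|xz_i+h\|=\lim_i\big\|\,\|xz_i\|\xi+h\big\|=\big\|\,\|x\|\xi+h\big\|.$$
Thus $\bar z$ is Hilbertian, and it is maximal.

(b) The vectors $e,f$ are orthogonal in the Hilbert space $Ez$. So some bounded self-adjoint operator on $Ez$ maps $f$ to $e$. Extended by zero on $E(1-z)$, it is hermitian on $E$.

(c) Let $\zeta$ be a block with $\zeta z_\alpha\ne0$. Either $\dim\mathcal M\zeta=1$, or (b) provides linked corners under $\zeta$ and Proposition 4.1 applies. In both cases $\zeta$ is Hilbertian and $E\zeta$ is $L_2(\mathcal M\zeta,\tau)$ with a proportional norm. By (a), $\zeta\le z_\alpha$. The projections $L_\zeta$, for blocks $\zeta\le z_\alpha$, have trivial common kernel in $Ez_\alpha$. So $Ez_\alpha$ is the Hilbert direct sum of the spaces $E\zeta$. ∎

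## 5. Proofs of the main theorems

**Theorem 5.1.** *Every hermitian operator $T$ on $E$ commutes with $L_{z_E}$ and with each $L_{z_\alpha}$. On $Ez_E$ it has the form $Tx=ax+xc$, with $a,c\in\mathcal Mz_E$ self-adjoint.*

*Proof.* Suppose that corners under central projections $z$ and $z'$ are linked. Applying Lemma 3.4 twice and then Proposition 4.2, we find a Hilbertian projection $\tilde z$ with
$$\dim E\tilde z\ge2,\qquad\tilde zz\ne0,\qquad\tilde zz'\ne0.$$
By Lemma 4.3(a), some Hilbert component meets both $z$ and $z'$.

Consequently $P_{z_\alpha}$ is not linked to $P_{1-z_\alpha}$, and no corner under $z_E$ is linked to any corner. This proves the commutation statements.

Now restrict $T$ to $Ez_E$. For projections $p,q\in\mathcal Mz_E$, the operator $[[T,L_p],R_q]$ is a signed sum of four terms $PTQ$ with $P,Q$ disjoint corners. So it vanishes. Projections span a norm dense subspace of $\mathcal Mz_E$, so Lemma 2.1(b) gives $T=L_a+R_c$.

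The operator $H=L_{\operatorname{Im}a}+R_{\operatorname{Im}c}$ is hermitian, and so is $iH=T-L_{\operatorname{Re}a}-R_{\operatorname{Re}c}$. By Lemma 3.1(b), $H=0$. We may therefore replace $a,c$ by their real parts. ∎

**Proof of Theorem A.** Let $z$ be $z_E$ or one of the $z_\alpha$. By Theorem 5.1, the idempotent $VL_zV^{-1}$ commutes with all hermitian operators on $F$. In particular, it commutes with all left and right multiplications. By Lemma 2.1(a), it equals $L_{z'}$ for a central projection $z'\in\mathcal N$.

Being Hilbertian is expressed in terms of the quasi-norm and the idempotent $L_z$ alone. So if $z=z_\alpha$, then $z'$ is Hilbertian and lies under a component $z'_\beta$. The same argument for $V^{-1}$ carries $z'_\beta$ to a Hilbertian projection above $z_\alpha$. Maximality gives $z'=z'_\beta$. By symmetry, this defines a bijection $\sigma$.

Since $Ez_E=\bigcap_\alpha\ker L_{z_\alpha}$, we get $V(Ez_E)=Fz_F$. Hence $VL_{z_E}V^{-1}=L_{z_F}$.

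For self-adjoint $a\in\mathcal Mz_E$, the operators $VL_aV^{-1}$ and $VR_aV^{-1}$ are hermitian on $F$. By Theorem 5.1, their restrictions to $Fz_F$ lie in $\mathfrak D(Fz_F)$. Proposition 2.2 now shows that $V:Ez_E\to Fz_F$ is elementary. In particular, $V$ is elementary if $E$ has no Hilbert component.

Conversely, suppose that $E$ has a component $z_\alpha$. Choose nonzero orthogonal projections $e,f\le z_\alpha$ of finite trace, and let $\hat e,\hat f$ be their normalizations in $E$. Take a unitary of the Hilbert space $Ez_\alpha$ sending $\hat e,\hat f$ to $(\hat e\pm\hat f)/\sqrt2$. Extended by the identity on $E(1-z_\alpha)$, it is a surjective isometry of $E$. It does not preserve orthogonality of operators, so it is not elementary. ∎

**Proof of Theorem B.** If $E$ had a Hilbert component, Lemma 4.3(b) would provide linked corners. Proposition 4.1 with $z=1$ would then show that $E$ is $L_2(\mathcal M,\tau)$ with a proportional norm. So $E$ has no component, and Theorem A applies. ∎

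**Proof of Theorem C.** By Theorem A, it suffices to show that each restriction $Ez_\alpha\to Fz'_{\sigma(\alpha)}$ is elementary, since we can then take direct sums of the data $u,b,J$. By Lemma 4.3(c), we may therefore assume that $V$ is a unitary between two noncommutative $L_2$-spaces. Positive combinations of projections of finite $\tau$-trace are dense in the positive cone of its domain.

Suppose first that $V$ is projection disjointness preserving. For such a projection $e$, write $V(e)=v_e|V(e)|$. If $f\le e$, then $v_e=v_f+v_{e-f}$ is an orthogonal sum. Hence $v_e$ converges strongly to a partial isometry $v$ with
$$v^*V(e)=|V(e)|,\qquad vv^*V(e)=V(e)=V(e)v^*v.$$
The elements $V(e)$ span a dense subspace, so $v$ is unitary. Also $v^*V$ is positive. As in [dJC, §5], this reduces the problem to positive $V$.

For positive $V$ we use Connes' argument with faces of the positive cone [Co]. The cones $L_2^+$ are self-dual, so $V^{-1}=V^*$ is also positive. Two positive elements are orthogonal in $L_2$ exactly when their supports are orthogonal. Thus the sets $A^\perp\cap L_2^+$, for $A\subset L_2^+$, are exactly the sets $pL_2^+p$, for projections $p$.

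It follows that for each projection $p$ there is a projection $p'$ with $VP_pV^{-1}=P_{p'}$ and $VP_{1-p}V^{-1}=P_{1-p'}$. Since $P_p-P_{1-p}=L_p+R_p-1$ and $\mathfrak D(F)$ is closed, we obtain
$$V(L_a+R_a)V^{-1}\in\mathfrak D(F)\qquad(a\in\mathcal M).$$

Now $[L_a+R_a,L_c+R_c]=L_{[a,c]}-R_{[a,c]}$. So $V(L_d-R_d)V^{-1}\in\mathfrak D(F)$ when $d$ is a commutator, and trivially when $d$ is central. By Dixmier's approximation theorem, commutators and central elements span a norm dense subspace of $\mathcal M$. The inclusion therefore holds for all $d$. Hence $VL_aV^{-1}$ and $VR_aV^{-1}$ lie in $\mathfrak D(F)$ for all $a$, and Proposition 2.2 shows that $V$ is elementary.

Finally, suppose that an elementary map is positive. Then $ubJ(e)\ge0$ for all projections $e$ of finite trace. Uniqueness of the polar decomposition gives $uJ(e)=J(e)$, so $u=1$. ∎

## 6. Sharpness

**Hilbert components occur for spaces other than $L_2$.** Let $\mathcal M=L_\infty(0,1)\oplus\ell_\infty$, with Lebesgue and counting measure. Give $E=L_2\cap L_\infty$ the norm $\max(\|x\|_2,\|x\|_\infty)$. Since $\|x\|_\infty\le\|x\|_2$ on $\ell_2$, the projection $0\oplus1$ is Hilbertian. So Theorem B fails without its hypothesis on $\mathcal M$.

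**Condition (S3) cannot be dropped.** On $L_2(0,1)$ put $\|x\|=\|x\|_2$ for bounded $x$, and $\|x\|=2\|x\|_2$ otherwise. This complete quasi-norm satisfies (S1) and (S2), and is not proportional to $\|\cdot\|_2$. The map $x\mapsto x-2\int_0^1x$ is a surjective isometry that is not elementary.

**The weight $b$ need not be $\nu$-measurable.** The map $Vx(t)=2t\,x(t^2)$ is a positive, finiteness preserving, surjective isometry of $L_1(0,\infty)$. Its weight $b(t)=2t$ is unbounded off every set of finite measure. Thus the assertion in [dJC, Theorem 4.9] that the weight is $\nu$-measurable must be replaced by affiliation with the centre.
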